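\documentclass[twocolumn,aps,pre,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Efimov DNA in every dimension: Number of strands needed for binding and zeros of the partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the melting of $N$-stranded DNA on diamond hierarchical lattices with branching factor $b\ge3$. For three strands, a repulsive three-chain force is known to destroy the Efimov state once $b\ge9$. We prove that no many-chain repulsion can destroy it if enough strands are present. At the duplex melting point the number needed is four for $b=9,10$, never exceeds $4b$, and equals $[c+o(1)]b$ for large $b$, with a variational constant $1.48\le c<1.5$. At high temperature $T$ it is of order $T^{2d-3}$ in dimension $d$. We also find the scaling limit of the zeros of the partition function at every Efimov melting point. It shows that the melting, so far reported to be of first order on these lattices, is continuous, with $\nu=\ln2/\ln(2-2b^{1-N})$.
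\end{abstract}
\maketitle

\section{INTRODUCTION}

A DNA duplex can take up a third strand and form a triple helix \cite{rich}. Near the melting point of the duplex, large bubbles let the strands exchange partners. Maji, Bhattacharjee, Seno, and Trovato predicted that this exchange holds three strands together at temperatures where a pair falls apart \cite{efidna}. The state is named Efimov DNA, after the corresponding effect in quantum mechanics \cite{efimov,review}. It has since been related to a renormalization group (RG) limit cycle \cite{pal} and studied on fractal \cite{gasket} and cubic \cite{cubic} lattices.

On the diamond hierarchical lattice the RG is exact \cite{smsmb}, and the branching factor $b$ sets the dimension. Maji and Bhattacharjee \cite{mb} found there that Efimov DNA survives a three-chain hard core when $b\le8$. For $b\ge9$, a strong enough repulsion removes it. The low temperature side of the phase diagram was added in Ref.~\cite{bubble}. All of these works deal with three strands.

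Zeros of partition functions give another view of a transition. For a one-parameter RG they accumulate on a Julia set \cite{dsi}, and the critical amplitudes are log-periodic \cite{dil}. The Efimov transition involves at least two running parameters, and in Ref.~\cite{mb} its zeros were extrapolated from lattices of up to six generations. From finite-length energy curves, the transition was classified as first order \cite{efidna,mb,bubble}.

In this paper we treat any number $N$ of strands with arbitrary many-chain interactions, and prove three results. (i) At the duplex melting point a finite number $N^*(b)$ of strands binds whatever the repulsion, and we determine the limit of $N^*(b)/b$. (ii) Binding also occurs at every higher temperature, and we find the order of the number of strands required. (iii) The zeros pinch the real axis exactly at the Efimov melting point, and their scaling limit shows that the transition is continuous.

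Some of the ingredients have a history. The $N$-chain recursion is also obeyed by the moments of a directed polymer in a random medium, whose transition temperatures were examined by Cook and Derrida \cite{cook,monthus}. A hard core cannot be represented by such moments. For continuum bosons with pair forces, Seiringer proved that a negative scattering length forces some number of particles to bind \cite{seiringer}. The balance of two-body attraction and three-body repulsion behind (ii) is that of the mean-field theory of dilute droplets \cite{bulgac,zwerger}.

The paper is arranged as follows. Section~\ref{model} defines the model, and Sec.~\ref{method} gives the recursion and its flows. Section~\ref{zeros} deals with the zeros and the order of the transition. Section~\ref{repulsion} contains the results on the number of strands. The longer proofs are in Appendixes~\ref{app:zeros}--\ref{app:highT}.

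\section{MODEL}\label{model}

Generation $0$ of the lattice is one bond. Generation $n+1$ consists of $b$ parallel branches, each made of two copies of generation $n$ in series. We take an integer $b\ge3$, so that a duplex has a finite melting temperature. The dimension and the length of a strand are
\begin{equation}
d=1+\log_2b,\qquad L_n=2^n .
\end{equation}

The strands are $N$ labeled directed paths between the two end points. A bond occupied by $k$ strands has weight $a_k\ge0$, with
\begin{equation}
a_0=a_1=1,\qquad a_2=y=e^{\varepsilon}.
\end{equation}
Here $\varepsilon$ is the pairing energy divided by $k_BT$. When $y$ is varied, each $a_k$ with $k\ge3$ is taken to be a polynomial in $y$ with nonnegative coefficients and no constant term. The model of Ref.~\cite{mb} is $N=3$ and $a_3=y^3w$, with $w<1$ for repulsion. The strongest repulsion is the \emph{hard core}, $a_k=0$ for all $k\ge3$.

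Let $m_N(n)$ be the partition function divided by that of $N$ free strands. It is the mean weight of $N$ independent, uniformly chosen paths. The strands are \emph{bound} if
\begin{equation}
f_N=\lim_{n\to\infty}2^{-n}\ln m_N(n)
\end{equation}
is positive. Extending the usage of Refs.~\cite{efidna,mb}, we speak of an \emph{Efimov state} when $N\ge3$ strands are bound but no smaller number is. The term does not imply an infinite tower of excited levels.

\section{Method}\label{method}

\subsection{Renormalization group}

A prime denotes the next generation. Summing over the numbers $k_i$ of strands that enter the $b$ branches gives
\begin{equation}\label{eq:m}
m_N'=\frac{N!}{b^N}\sum_{k_1+\dots+k_b=N}\ \prod_{i=1}^b\frac{m_{k_i}^2}{k_i!},
\end{equation}
with $m_k(0)=a_k$. In terms of $u_N=b^{1-N}m_N$ this reads
\begin{equation}\label{eq:u}
u_N'=u_N^2+s_N,
\end{equation}
where
\begin{equation}\label{eq:s}
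s_N=\sum_{r\ge2}\frac{b(b-1)\cdots(b-r+1)}{b^{2r-1}}
\sum_{\{B_i\}}\prod_{i=1}^ru_{|B_i|}^2 .
\end{equation}
The inner sum runs over the partitions of the $N$ strands into $r$ nonempty blocks. The source $s_N$ depends only on smaller systems.

Free strands correspond to the fixed point $u_k=b^{1-k}$, at which $s_N$ equals
\begin{equation}
\sigma=b^{1-N}(1-b^{1-N}).
\end{equation}
This point is attracting, since the Jacobian in $(u_2,\dots,u_N)$ is triangular with eigenvalues $2b^{1-k}\le2/3$. The second fixed point of $u\mapsto u^2+\sigma$ is $1-b^{1-N}$. Its eigenvalue is
\begin{equation}
\Lambda=2(1-b^{1-N}),\qquad 1<\Lambda<2 .
\end{equation}

\subsection{Criterion for binding}\label{criterion}

By Eq.~(\ref{eq:u}), $2^{-n}\ln u_N(n)$ is nondecreasing, so $f_N$ exists and is its supremum. Two free strands share $(2/b)^n$ bonds on average. Hence $m_N(n)\ge1-\binom N2(2/b)^n$ and $f_N\ge0$. It follows that
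\begin{equation}\label{eq:crit}
f_N>0\iff u_N(n)>1\ \text{for some }n ,
\end{equation}
and that this is equivalent to $u_N(n)$ being unbounded. Since $u_N'-u_N\ge s_N-1/4$, a sufficient condition is
\begin{equation}\label{eq:quarter}
\liminf_{n\to\infty}s_N(n)>1/4 .
\end{equation}
For a constant source, this says that the fixed points of Eq.~(\ref{eq:u}) are complex.

Condition (\ref{eq:crit}) is open in $y$ and monotone in all the weights. Thus $N$ strands are bound precisely when $y$ exceeds a melting point $y_N>0$. For the duplex, $y_2=y_c=b-1$. The partitions that split off a single strand give, for $N\ge2$,
\begin{equation}\label{eq:split}
s_{N+1}\ge(N+1)(b-1)b^{-2}u_N^2 ,
\end{equation}
so $y_{N+1}\le y_N$. An $N$-strand Efimov state exists if and only if $y_N<y_{N-1}$.

\subsection{Unbound and critical flows}

We shall need the following two limits:
\begin{align}
u_N(n)&\to b^{1-N}&&\text{if }y<y_N,\label{eq:flow1}\\
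u_N(n)&\to 1-b^{1-N}&&\text{if }y=y_N<y_{N-1}.\label{eq:flow2}
\end{align}
They are proved by induction on $N$, with $y_1=\infty$. Let $y\le y_N$ and $y<y_{N-1}$. Then $u_N(n)$ is bounded and $s_N(n)\to\sigma$. The upper and lower limits of $u_N(n)$ therefore both solve $u=u^2+\sigma$. The smaller root is attracting, so $u_N(n)$ converges to one of the two roots.

If the limit is the smaller root, the orbit lies in the open basin of the free fixed point, and $y<y_N$. If it is the larger root, take any $\tilde y>y$. The difference $\delta_n=u_N(n;\tilde y)-u_N(n;y)$ is positive for large $n$, because $u_N(n)$ is then a nonconstant polynomial with nonnegative coefficients. It obeys $\delta_{n+1}\ge2u_N(n;y)\delta_n$, and the factor tends to $\Lambda>1$. Hence the strands are bound at $\tilde y$, and $y=y_N$. This proves both limits.

\section{Behavior of zeros and order of the transition}\label{zeros}

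\subsection{$N$-chain system}

Consider any Efimov melting point, $y_N<y_{N-1}$, and put
\begin{equation}\label{eq:nu}
\nu=\frac{\ln2}{\ln\Lambda}=\frac{\ln2}{\ln(2-2b^{1-N})}>1 .
\end{equation}
We prove in Appendix~\ref{app:zeros} that there is a constant $\kappa>0$ for which
\begin{equation}\label{eq:scal}
u_N\Big(n;\,y_N+\frac{\zeta}{\kappa\Lambda^n}\Big)\longrightarrow P(\zeta),
\end{equation}
uniformly on bounded sets of complex $\zeta$. The limit is the Poincar\'e function, the entire solution of
\begin{equation}\label{eq:P}
P(\Lambda\zeta)=P(\zeta)^2+\sigma
\end{equation}
with $P(0)=\Lambda/2$ and unit slope at the origin. It depends on $b$ and $N$, but not on the interactions.

Equation~(\ref{eq:P}) shows that $P\ge\sigma$ on the real axis and that $P$ is not a polynomial. By Picard's theorem, $P$ takes one of the values $\pm i\sqrt\sigma$ infinitely often. It therefore has infinitely many zeros $\zeta_j$, none of them real. By Hurwitz's theorem, the zeros of the partition function at a distance $O(\Lambda^{-n})$ from $y_N$ are
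\begin{equation}\label{eq:zeros}
y_{n,j}=y_N+\frac{\zeta_j+o(1)}{\kappa}\,L_n^{-1/\nu}.
\end{equation}

The zeros have no other limit point in the interval $0<y<y_{N-1}$. Around a point $y<y_N$, the convergence (\ref{eq:flow1}) is uniform in a complex neighborhood. Around a point $y_N<y<y_{N-1}$, there are a neighborhood and an $n_1$ such that $|u_N(n_1)|>2$ and $|s_N(n)|\le1$ for $n\ge n_1$. Then $|u_N(n)|>2$ for all later $n$.

\subsection{Free energy}

Write $\ln^+u=\max(\ln u,0)$. For real $y$ near $y_N$ and large $n$ we have $0\le s_N\le1$, and Eq.~(\ref{eq:u}) gives
\begin{equation}\label{eq:ferr}
|f_N-2^{-n}\ln^+u_N(n)|\le2^{-n}\ln2 .
\end{equation}
In the same way, $G(\zeta)=\lim_j2^{-j}\ln^+P(\Lambda^j\zeta)$ converges uniformly for $\zeta\ge0$, and $G(\Lambda\zeta)=2G(\zeta)$. By Eq.~(\ref{eq:scal}) the Taylor coefficients of $P$ are nonnegative. Hence $P(\zeta)\ge\zeta$, and $G(\zeta)>0$ for $\zeta>0$.

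Apply Eq.~(\ref{eq:ferr}) at generation $n+j$, and let first $n$ and then $j$ tend to infinity. This shows that $2^nf_N(y_N+\zeta/\kappa\Lambda^n)\to G(\zeta)$, uniformly for $1\le\zeta\le\Lambda$. Thus, as $t\downarrow0$,
\begin{equation}\label{eq:f}
f_N(y_N+t)=[1+o(1)]\,t^\nu\,\Omega(\ln t),
\end{equation}
where $\Omega$ is continuous, positive, and of period $\ln\Lambda$. Since $f_N$ is convex in $\ln y$, its one-sided derivatives are of order $t^{\nu-1}$. The energy per monomer therefore vanishes at $y_N$, and there is no latent heat.

\subsection{Three-chain system}

For $N=3$ these results cover the whole Efimov line of Ref.~\cite{mb} below $y_c$, for every $b$ and $w$. The exponent (\ref{eq:nu}) is the one obtained there for a pure three-chain force at $y=1$. It governs the rest of the line as well, which corrects the first-order assignment of Refs.~\cite{efidna,mb,bubble}.

The difference is hard to see numerically. The energy rises as $t^{0.103}$ for $b=4$ and as $t^{0.018}$ for $b=9$. By Eq.~(\ref{eq:scal}), the energy per monomer at the transition decays with the generation as $(1-b^{-2})^n$. At $n=26$, the largest size in Ref.~\cite{mb}, this factor is still $0.19$ for $b=4$ and $0.72$ for $b=9$.

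\section{Efimov DNA with many-chain repulsion}\label{repulsion}

Let $N^*(b,y)$ be the smallest number of strands that is bound for \emph{every} choice of $a_3,a_4,\ldots\ge0$, and write $N^*(b)=N^*(b,y_c)$. By monotonicity, it is the smallest number bound in the presence of the hard core. For $y\le y_c$, that many hard-core strands form an Efimov state. We use the hard core throughout this section.

\subsection{$y=y_c$: finite $b$}

At $y_c$ the variable $u_2=1-1/b$ does not flow, and
\begin{equation}
s_3=\frac{3(b-1)^3+(b-1)(b-2)}{b^4}.
\end{equation}
This exceeds $1/4$ exactly for $3\le b\le8$, the range found in Ref.~\cite{mb}. For $b\ge9$, $u_3(n)$ increases from $0$ to $(1-\sqrt{1-4s_3})/2$, and three strands are unbound. The next source is
\begin{align}
s_4={}&\frac{b-1}{b^2}\,(4u_3^2+3u_2^4)+\frac{6(b-1)(b-2)}{b^4}\,u_2^2\nonumber\\
&+\frac{(b-1)(b-2)(b-3)}{b^6}.
\end{align}
For $b=9$ the limits are $u_3=0.4142$ and $s_4=0.2939$. For $b=10$ they are $u_3=0.3448$ and $s_4=0.2554$. In both cases the three-chain fixed points are real but the four-chain ones are complex, and Eq.~(\ref{eq:quarter}) shows that four strands bind.

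For $b\ge11$ we use $u_4(1)\ge3b^{-1}(1-1/b)^5$ and keep, in $s_{4b}$, only the terms with four strands on every branch. With Stirling's lower bound,
\begin{align}
u_{4b}(2)&\ge b^{1-2b}\,\frac{(4b)!}{24^b}\,u_4(1)^{2b}\nonumber\\
&\ge b\sqrt{8\pi b}\,\Big(\frac{96}{e^4}\Big)^b\Big(1-\frac1b\Big)^{10b}.
\end{align}
Each factor on the last line increases with $b$, and the product exceeds $2$ at $b=11$. Criterion (\ref{eq:crit}) applies, and altogether
\begin{equation}\label{eq:finite}
\begin{aligned}
&N^*(b)=3&&(3\le b\le8),\\
&N^*(b)=4&&(b=9,10),\\
&4\le N^*(b)\le4b&&(b\ge11).
\end{aligned}
\end{equation}

\subsection{$y=y_c$: large $b$}

The linear growth in Eq.~(\ref{eq:finite}) is the true behavior. To state its coefficient, define
\begin{align}
A(x)&=x\ln x-x,\\
h(x)&=\tfrac12[(1+x)\ln(1+x)-x\ln x].
\end{align}
To a finite sequence $0=x_0\le x_1\le\dots\le x_k$, assign
\begin{equation}\label{eq:W}
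W=\sum_{j=1}^k\frac{A(x_j)-A(x_{j-1})+h(x_j-x_{j-1})}{2^j}.
\end{equation}
Then
\begin{equation}\label{eq:c}
\lim_{b\to\infty}\frac{N^*(b)}{b}=c\equiv\inf\{x_k:\ W>0\},
\end{equation}
where the infimum is over sequences of any length, and
\begin{equation}\label{eq:cnum}
1.48\le c<1.5 .
\end{equation}
These statements are proved in Appendixes~\ref{app:largeb} and \ref{app:c}.

The sequence describes how the strands travel. Of $x_jb$ strands entering a diamond, a bundle of $x_{j-1}b$ takes one branch. The others spread over the remaining branches in small groups of even size, and contribute the term $h$. The bundle then divides in the same way on the next smaller scale.

\subsection{High temperatures}

For every $b\ge3$ there is a constant $C_b>0$ such that, for all $1<y\le y_c$,
\begin{equation}\label{eq:highT}
\frac{C_b}{\varepsilon^{2d-3}}\le N^*(b,y)\le
\left[\frac{23\ln(b+1)}{\varepsilon}\right]^{2d-3}.
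\end{equation}
An arbitrarily weak pair attraction thus produces an Efimov state in spite of the hard core. Equivalently, the melting temperature of $N$ strands is of order $N^{1/(2d-3)}$.

The proof is in Appendix~\ref{app:highT}, but a droplet estimate \cite{bulgac,zwerger} explains the exponent. At density $\rho=N/b^n$, a strand gains about $\varepsilon\rho L_n$ from pairing and loses about $\rho^2L_n$ to the hard core. The best density is $\rho\sim\varepsilon$, and the net gain becomes of order one when $L_n\sim\varepsilon^{-2}$. This gives $N\sim\varepsilon L_n^{d-1}\sim\varepsilon^{3-2d}$.

\subsection{A sequence of Efimov states}

Suppose that $y_N<y_{N-1}$ for some $N\ge\max(3,b/4)$. At $y=y_N$, Eqs.~(\ref{eq:split}) and (\ref{eq:flow2}) give
\begin{equation}
\liminf_n s_{N+1}\ge\frac{(b+4)(b-1)}{4b^2}\Big(1-\frac1{b^2}\Big)^2>\frac14 .
\end{equation}
Hence $y_{N+1}<y_N$, and the argument can be repeated.

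By Eq.~(\ref{eq:highT}), $y_N>1$ and $y_N\to1$, so strict decreases occur at arbitrarily large $N$. For every $b$, therefore, \emph{each} sufficiently large $N$ has its own Efimov window $y_N<y\le y_{N-1}$. If $N^*(b)\ge b/4$, as is the case for $b\le16$ and for all large $b$, this holds for each $N\ge N^*(b)$. All of these states melt as described in Sec.~\ref{zeros}.

\section{Summary}

The loss of Efimov DNA under strong repulsion for $b\ge9$ comes from the restriction to three strands. With more strands, binding occurs on every diamond lattice with $b\ge3$, at every temperature, and for every many-chain repulsion. The number of strands needed is given by Eqs.~(\ref{eq:finite}), (\ref{eq:c}), and (\ref{eq:highT}). At each Efimov melting point the zeros approach the real axis as $L_n^{-1/\nu}$, in a pattern fixed by $b$ and $N$ alone, and the transition is continuous.

The continuity rests on the eigenvalue $\Lambda<2$, which is a property of the hierarchical geometry. Our results do not decide the order of the transition on Euclidean lattices.

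\appendix

\section{Scaling limit}\label{app:zeros}

At $y=y_N<y_{N-1}$, the variables $u_2,\dots,u_{N-1}$ flow to their attracting fixed point. On a small complex disk about $y_N$ we therefore have $s_N(n)=\sigma+O(\theta^n)$ for some $\theta<1$. Cauchy's estimate gives $\partial_ys_N(n)=O(\theta^n)$ on a smaller disk.

Let $\bar u_n=u_N(n;y_N)=\Lambda/2+e_n$. By Eq.~(\ref{eq:flow2}), $e_n\to0$, and $e_{n+1}=(\Lambda+e_n)e_n+O(\theta^n)$. Thus $|e_n|\le|e_{n+1}|+O(\theta^n)$ for large $n$, and summing gives $e_n=O(\theta^n)$.

The derivative $g_n=\partial_yu_N(n;y_N)$ obeys
\begin{equation}
g_{n+1}=2\bar u_ng_n+\partial_ys_N(n).
\end{equation}
All terms are nonnegative, $g_n>0$ for large $n$, and $2\bar u_n/\Lambda=1+O(\theta^n)$. Hence $\kappa=\lim g_n/\Lambda^n$ exists and is positive.

Call the left side of Eq.~(\ref{eq:scal}) $P_n(\zeta)$. We first show that these polynomials are locally bounded. For $0<t\le t_0\Lambda^{-n}$, put $\delta_j=u_N(j;y_N+t)-\bar u_j\ge0$. Then $\delta_0\le Ct$ and
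\begin{equation}
\delta_{j+1}\le(\Lambda+C\theta^j+\delta_j)\,\delta_j+Ct\theta^j .
\end{equation}
As long as $\sum_{i<j}\delta_i\le1$, this gives $\delta_j\le C_1t\Lambda^j$, with $C_1$ independent of $t$, $j$, and $n$. If $t_0\le(\Lambda-1)/C_1$, the condition holds by induction for all $j\le n$. The coefficients of $P_n$ are nonnegative, so $|P_n(\zeta)|\le P_n(|\zeta|)$ is uniformly bounded for $|\zeta|\le\kappa t_0$. The relation
\begin{equation}\label{eq:Pn}
P_{n+1}(\Lambda\zeta)=P_n(\zeta)^2+\sigma+o(1),
\end{equation}
which holds uniformly on bounded sets, extends the bound to every disk.

Let $p_{n,k}$ be the Taylor coefficients of $P_n$. We know that $p_{n,0}\to\Lambda/2$ and $p_{n,1}\to1$. For $k\ge2$, Eq.~(\ref{eq:Pn}) gives
\begin{equation}
\Lambda^kp_{n+1,k}=2\bar u_np_{n,k}+\sum_{0<i<k}p_{n,i}p_{n,k-i}+o(1).
\end{equation}
Since $2\bar u_n/\Lambda^k\to\Lambda^{1-k}<1$, every coefficient converges, by induction on $k$. Together with local boundedness, this proves Eqs.~(\ref{eq:scal}) and (\ref{eq:P}).

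\section{Large branching factor}\label{app:largeb}

Take the hard core and $y=y_c$. Put $\phi_k=m_k^2/(k!\,b^k)$ and form the formal series $\Phi(\tau)=\sum_k\phi_k\tau^k$. With $[\tau^N]$ denoting a coefficient, Eq.~(\ref{eq:m}) becomes
\begin{equation}\label{eq:phi}
\phi_N'=\frac{N!}{b^N}\big([\tau^N]\Phi^b\big)^2 .
\end{equation}
In every generation $\phi_0=1$, $\phi_1=1/b$, and $\phi_2=(1-1/b)^2/2$. Initially $\phi_k=0$ for $k\ge3$. For $N=xb$ with $x$ bounded, the prefactor is $\exp[bA(x)+O(\ln b)]$. In this Appendix, $o(1)$ refers to $b\to\infty$.

\subsection{Small groups}

Fix $\eta=10^{-6}$. In every generation,
\begin{equation}\label{eq:apriori}
\phi_k\le e\sqrt k\,(1.04)^k\le2^k\qquad(3\le k\le\eta b).
\end{equation}
To see this, assume it for one generation and let $3\le N\le\eta b$. At $\tau=\sqrt{N/b}\le10^{-3}$, the series $\Phi$ cut off at order $N$ is at most $1+\tau/b+\tau^2/2+16\tau^3$. Therefore
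\begin{equation}
\phi_N'\le\frac{N!}{N^N}\,e^{2\tau+N+32N\tau}\le e\sqrt N\,e^{33N\tau},
\end{equation}
which gives Eq.~(\ref{eq:apriori}) for the next generation.

It follows that $\Phi(\tau/\sqrt b)^b\to e^{\tau^2/2}$ coefficient by coefficient, uniformly in $n$. By Eq.~(\ref{eq:phi}), $\phi_k(n)\to\psi_k$ for each fixed $k$, uniformly in $n\ge1$. Here $\psi_k=2^{-k}\binom{k}{k/2}$ for even $k$ and $\psi_k=0$ for odd $k$, so that
\begin{equation}
\Psi(\tau)=\sum_k\psi_k\tau^k=(1-\tau^2)^{-1/2}.
\end{equation}
The function $h$ arises as
\begin{equation}\label{eq:legendre}
h(\rho)=\inf_{0<\tau<1}\,[\ln\Psi(\tau)-\rho\ln\tau],
\end{equation}
with the optimum at $\tau^2=\rho/(1+\rho)$.

Let $\Phi_s$ be the part of $\Phi$ with $k\le\eta b$. By Eq.~(\ref{eq:apriori}) and dominated convergence, $\Phi_s\le\Psi+o(1)$ on $[0,0.8]$, uniformly in $n$. Equation~(\ref{eq:legendre}) then gives
\begin{equation}\label{eq:upper}
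[\tau^{\rho b}]\Phi_s^b\le e^{b[h(\rho)+o(1)]},
\end{equation}
uniformly in $n$ and in $0\le\rho\le3/2$.

In the other direction, for $n\ge1$ and even $M$ with $M/b\to\rho>0$,
\begin{equation}\label{eq:lower}
[\tau^M]\Phi^{b-1}\ge e^{b[h(\rho)-o(1)]}.
\end{equation}
Indeed, at the optimal $\tau$ the distribution $q_k=\psi_k\tau^k/\Psi(\tau)$ has mean $\rho$ and a geometric tail. Fix a large $J$. For each even $k$ with $4\le k\le J$, give $k$ strands to each of $\lfloor q_kb\rfloor$ branches. Put the remaining strands in pairs on further branches, and leave the rest empty. As $b\to\infty$ and then $J\to\infty$, the occupation frequencies tend to $q_k$. By Stirling's formula, these terms have the exponential rate $\sum_kq_k\ln(\psi_k/q_k)=h(\rho)$.

\subsection{Binding above $cb$}

Define
\begin{align}
K(v,x)&=A(x)+2h(x-v),\\
V&=\sum_{j=1}^k2^{k-j}K(x_{j-1},x_j).
\end{align}
Rearranging Eq.~(\ref{eq:W}) gives $V+A(x_k)=2^{k+1}W$.

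Take a sequence with $W>0$, and set $N_j=2\lfloor x_jb/2\rfloor$. In Eq.~(\ref{eq:phi}) for $\phi_{N_j}(j+1)$, keep only the terms with $N_{j-1}$ strands on the first branch. The other branches are bounded by Eq.~(\ref{eq:lower}), or contribute $1$ if $x_j=x_{j-1}$. This gives
\begin{equation}
\ln\phi_{N_j}(j+1)\ge2\ln\phi_{N_{j-1}}(j)+bK(x_{j-1},x_j)-o(b),
\end{equation}
and hence $\ln\phi_{N_k}(k+1)\ge bV-o(b)$. Since $u_N^2=b^{2-N}N!\,\phi_N$, we obtain $\ln u_{N_k}(k+1)\ge2^kWb-o(b)$, which is positive for large $b$. By Eq.~(\ref{eq:crit}), $\limsup N^*(b)/b\le c$.

\subsection{No binding below $cb$}

Let $\gamma(x)$ be the supremum of $V$ over sequences ending at $x$. Then $\gamma(0)=0$, and $\gamma(x)\le-A(x)$ is finite for $x<c$. Appending one step to a sequence shows that
\begin{equation}\label{eq:bellman}
\gamma(x)\ge K(v,x)+2\gamma(v)\qquad(0\le v\le x).
\end{equation}

The function
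\begin{equation}\label{eq:p}
p(x)=A(x)+2h(x)=(1+x)\ln(1+x)-x
\end{equation}
is strictly convex, and $p(0)=0$. For $\lambda>1$ and $\rho=x-v$,
\begin{equation}\label{eq:slack}
\frac{K(\lambda v,\lambda x)}{\lambda}-K(v,x)=v\ln\lambda+\frac{p(\lambda\rho)}{\lambda}-p(\rho).
\end{equation}
The right side is positive whenever $x>0$. Hence $\gamma(x)/x$ is nondecreasing, and $\gamma$ is superadditive.

Fix $\bar x$ with $\eta<\bar x<c$; Appendix~\ref{app:c} shows that $\bar x<3/2$. Choose $\lambda>1$ with $\lambda\bar x<c$, and let $\gamma_\lambda(x)=\gamma(\lambda x)/\lambda$. On the compact set $0\le v\le x$, $\eta\le x\le\bar x$, the right side of Eq.~(\ref{eq:slack}) is at least some $\delta>0$. With Eq.~(\ref{eq:bellman}) this gives, on the same set,
\begin{equation}\label{eq:super}
K(v,x)+2\gamma_\lambda(v)\le\gamma_\lambda(x)-\delta .
\end{equation}

We claim that for large $b$, in every generation,
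\begin{equation}\label{eq:claim}
\phi_k\le e^{b\gamma_\lambda(k/b)}\qquad(\eta b<k\le\bar xb).
\end{equation}
This is true at $n=0$. Assume it for one generation, and expand $[\tau^N]\Phi^b$ for $N=xb$ in the same range. At most $\bar x/\eta$ branches carry more than $\eta b$ strands. The number of ways to choose these branches and their occupations is bounded by a fixed power of $b$. If they carry $vb$ strands in all, their weight is at most $e^{b\gamma_\lambda(v)}$, by superadditivity. The sum over the other branches is bounded by Eq.~(\ref{eq:upper}). Therefore
\begin{equation}
b^{-1}\ln\phi_N'\le\sup_{0\le v\le x}[K(v,x)+2\gamma_\lambda(v)]+o(1).
\end{equation}
The error is uniform in $n$ and $N$, so Eq.~(\ref{eq:super}) closes the induction for large $b$.

By Eq.~(\ref{eq:claim}), $u_{\lfloor\bar xb\rfloor}(n)$ is bounded in $n$, and that many strands are unbound. Letting $\bar x\uparrow c$ completes the proof of Eq.~(\ref{eq:c}).

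\section{Bounds on $c$}\label{app:c}

For $(x_1,\dots,x_4)=(1.229,\,1.481,\,1.4998,\,1.5)$, the four terms of $2W$ are $-0.208959$, $0.195276$, $0.013586$, and $0.000129$. Their sum exceeds $2\times10^{-5}$. By continuity in $x_4$, we have $c<1.5$.

For the lower bound put $X=1.48$, and suppose that some sequence has $x_k\le X$ and $W>0$. Choose one with the least $k$, and write $t=x_1$.

We first show that $t>0.6$. If $k=1$, then $4W=A(t)+p(t)\le-t+t^2/2\le0$ for $t\le1$, so $t>1$. If $k\ge2$, deleting $x_1$ leaves a sequence of value $\widetilde W\le0$, and
\begin{equation}
0<4W-2\widetilde W=p(t)+h(x_2-t)-h(x_2).
\end{equation}
As $h$ is concave, this forces $p(t)/t>\frac12\ln(1+1/X)>0.258$. The ratio $p(t)/t$ is increasing and is below $0.254$ at $t=0.6$.

Now $A$ is convex and $A(0.6)<A(X)$, so $A(x_j)\le A(X)$ for all $j\ge1$. Continue the sequence by $x_j=x_k$ for $j>k$, and let $\rho_j=x_j-x_{j-1}$. Summation by parts gives
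\begin{equation}
4W=p(t)+\sum_{j\ge2}2^{1-j}[A(x_j)+2h(\rho_j)].
\end{equation}
Bound $h(\rho_j)$ by Eq.~(\ref{eq:legendre}) with $\ln\tau=-2^{j-2}\mu$, for any $\mu>0$. Since $\sum_{j\ge2}\rho_j\le X-t$,
\begin{equation}\label{eq:dual}
4W\le p(t)+A(X)+\mu(X-t)+R(\mu),
\end{equation}
where $R(\mu)=-\sum_{i\ge1}2^{-i}\ln(1-e^{-2^i\mu})$. One has $A(X)<-0.8997$, $R(0.5)<0.2681$, and $R(0.8)<0.1234$.

The right side of Eq.~(\ref{eq:dual}) is convex in $t$. For $\mu=0.5$ it is below $-0.039$ at $t=0.6$ and below $-0.005$ at $t=1$. For $\mu=0.8$ it is below $-0.005$ at $t=1$ and below $-0.003$ at $t=X$. Thus $W<0$ for all $0.6\le t\le X$, a contradiction. Hence $c\ge1.48$.

\section{Weak attraction}\label{app:highT}

Angular brackets denote averages over free strands. A free strand uses a given bond with probability $b^{-n}$. If two strands are conditioned to use a given bond, their mean number of common bonds is
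\begin{equation}\label{eq:overlap}
1+\sum_{j=0}^{n-1}(2/b)^j\le4 .
\end{equation}
The $j$th term comes from the generation-$j$ unit in series with the one that contains the bond. A \emph{triple contact} is a bond shared by three given strands.

\subsection{Upper bound on $N^*$}

We use the deletion method \cite{alon}. From $N$ free strands, delete all those that take part in a triple contact. Let $M$ be the number of pair contacts among the survivors. Their hard-core weight is $y^M$, which is at most the sum of the hard-core weights of all subsets of strands. If $N$ strands are unbound, then $m_k\le b^k$ for $k\le N$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
e^{\varepsilon\langle M\rangle}\le\sum_k\binom Nk m_k(n)\le(b+1)^N .
\end{equation}

Take $n\ge6$ and $N=\lfloor\frac12(b/\sqrt2)^n\rfloor$, and put $\rho=N/b^n$. Condition two strands to use a given bond. The mean number of triple contacts involving exactly one of them is at most $\rho^22^n\le1/4$. By Eq.~(\ref{eq:overlap}), the mean number involving both is at most $4\rho\le1/4$. Both strands therefore survive with probability at least $1/2$, and
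\begin{equation}
\langle M\rangle\ge\frac12\binom N2\Big(\frac2b\Big)^n\ge\frac{2^{n/2}N}{16}.
\end{equation}
This contradicts Eq.~(\ref{eq:jensen}) if $\varepsilon2^{n/2}>16\ln(b+1)$. For $y\le y_c$, the least such $n$ exceeds $6$ and has $2^{n/2}\le23\ln(b+1)/\varepsilon$. Since $(b/\sqrt2)^n=(2^{n/2})^{2d-3}$, the upper bound in Eq.~(\ref{eq:highT}) follows.

\subsection{Propagation of bounds}

Suppose that $\ln m_k\le\alpha k(k-1)$ for all $k\le N$. By Eq.~(\ref{eq:m}), $m_N'\le\langle e^{4\alpha Y}\rangle$, where $Y$ counts the pairs of strands that choose the same branch. Following Hoeffding \cite{hoeffding}, we split $Y$ into sums of independent terms. The pairs $\{i,j\}$ fall into $N$ classes according to $i+j$ modulo $N$, and the pairs in one class are disjoint. H\"older's inequality then gives
\begin{equation}\label{eq:holder}
\ln m_N'\le\binom N2\frac{e^{4\alpha N}-1}{bN}\le\frac{2\alpha}{b}\,e^{4\alpha N}N(N-1).
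\end{equation}

Suppose next that, for all $k$,
\begin{equation}\label{eq:ab}
\ln m_k\le\min\{\alpha k(k-1),\ \beta k\}.
\end{equation}
Then the same holds in the next generation with
\begin{equation}\label{eq:abflow}
\alpha'=(2\alpha/b)\,e^{8b\beta},\qquad\beta'=2\beta .
\end{equation}
The linear bound is immediate from Eq.~(\ref{eq:m}). It implies the quadratic one when $\alpha(N-1)\ge b\beta$. Otherwise $\alpha N\le2b\beta$ for $N\ge2$, and Eq.~(\ref{eq:holder}) applies. At $n=0$ one may take $\alpha=\beta=\varepsilon/2$.

\subsection{Cost of the hard core}

We use Janson's form of Suen's inequality (Theorem 3 of Ref.~\cite{janson}). Let $I_i$ be finitely many indicator variables with a dependency graph, so that disjoint families with no edge between them are independent. Write $i\sim j$ for an edge. Let $\mu=\sum_i\langle I_i\rangle$ and $\delta=\max_i\sum_{j\sim i}\langle I_j\rangle$, and let $\Delta$ be the sum of $\langle I_iI_j\rangle$ over edges. Then
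\begin{equation}
\Pr(\text{all }I_i=0)\le\exp\Big[-\min\Big(\frac{\mu^2}{8\Delta},\frac{\mu}{6\delta},\frac\mu2\Big)\Big].
\end{equation}

Consider $k$ free strands in generation $r$, with $3\le k\le2b^r$. Take one indicator for each choice of three strands and a bond, and join two indicators if they have a strand in common. With $\chi=(2/b^2)^r$, we have $\mu=\binom k3\chi$ and $\delta\le9\mu/k$.

Given one triple contact, the mean number of others that share exactly one strand with it is at most $9\mu/k$. By Eq.~(\ref{eq:overlap}), the corresponding numbers for two and for three shared strands are at most $12kb^{-r}\le24$ and $3$. Hence $\Delta\le\frac12\mu(27+9\mu/k)$. The probability $q_k$ of having no triple contact therefore satisfies
\begin{equation}\label{eq:q}
\ln q_k\le-\tfrac1{144}\min\Big\{\binom k3\chi,\ k\Big\}.
\end{equation}
This also holds for $k\le2$. For $k>2b^r$ we have $m_k(r)=0$, since only $b^r$ bonds leave an end point.

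\subsection{Lower bound on $N^*$}

Since $N^*\ge3$, it suffices to treat small $\varepsilon$ at fixed $b$. Let $r$ be the largest integer with $\varepsilon b^r\le1$. As $\varepsilon\to0$, we have $r\to\infty$ and $\varepsilon2^r\to0$.

For the doubled attraction $2\varepsilon$, Eq.~(\ref{eq:abflow}) gives $\alpha\le\varepsilon(2/b)^r\exp(8b\varepsilon2^r)\le2\varepsilon(2/b)^r$ in generation $r$. The Cauchy--Schwarz inequality bounds $m_k^2$ by $q_k$ times the value of $m_k$ at $2\varepsilon$. With Eq.~(\ref{eq:q}),
\begin{equation}\label{eq:cs}
\ln m_k(r)\le\varepsilon\Big(\frac2b\Big)^rk(k-1)-\frac{\min\{\binom k3\chi,\,k\}}{288}.
\end{equation}
Note that $\varepsilon(2/b)^r\le\chi$. If the minimum equals $k$, the right side is negative, because $\chi k\le2(2/b)^r$ is small. Otherwise it is at most
\begin{equation}
\chi k(k-1)\Big(1-\frac{k-2}{1728}\Big)\le433\,\chi k .
\end{equation}
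Also $\chi\le b^2\varepsilon^22^r$. Thus Eq.~(\ref{eq:ab}) holds in generation $r$ with
\begin{equation}
\alpha_r=\varepsilon(2/b)^r,\qquad\beta_r=433\,b^2\varepsilon^22^r .
\end{equation}

Iterate Eq.~(\ref{eq:abflow}) from these values up to the last generation $n_0$ with $8b\beta_{n_0}\le1$. For small $\varepsilon$ we have $n_0\ge r$, the length $2^{n_0}$ is of order $\varepsilon^{-2}$, and $\alpha_{n_0}\le e\varepsilon(2/b)^{n_0}$. Hence $\alpha_{n_0}=O(\varepsilon^{2d-3})$.

Finally, let $N\le1/(10\alpha_{n_0})$. Since $(2/b)e^{0.4}<1$, Eq.~(\ref{eq:holder}) preserves the bounds $\ln m_k\le\alpha_{n_0}k(k-1)$, $k\le N$, in all later generations. These $N$ strands are unbound, which proves the lower bound in Eq.~(\ref{eq:highT}).

\begin{thebibliography}{99}
\bibitem{rich} G. Felsenfeld, D. R. Davies, and A. Rich, J. Am. Chem. Soc. \textbf{79}, 2023 (1957).
\bibitem{efidna} J. Maji, S. M. Bhattacharjee, F. Seno, and A. Trovato, New J. Phys. \textbf{12}, 083057 (2010); arXiv:1005.3628.
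\bibitem{efimov} V. Efimov, Phys. Lett. B \textbf{33}, 563 (1970).
\bibitem{review} P. Naidon and S. Endo, Rep. Prog. Phys. \textbf{80}, 056001 (2017).
\bibitem{pal} T. Pal, P. Sadhukhan, and S. M. Bhattacharjee, Phys. Rev. Lett. \textbf{110}, 028105 (2013); Phys. Rev. E \textbf{91}, 042105 (2015).
\bibitem{gasket} J. Maji, S. M. Bhattacharjee, F. Seno, and A. Trovato, Phys. Rev. E \textbf{89}, 012121 (2014).
\bibitem{cubic} S. M. Bhattacharjee and D. P. Foster, J. Chem. Phys. \textbf{155}, 064903 (2021).
\bibitem{smsmb} S. Mukherji and S. M. Bhattacharjee, Phys. Rev. E \textbf{52}, 1930 (1995).
\bibitem{mb} J. Maji and S. M. Bhattacharjee, Phys. Rev. E \textbf{86}, 041147 (2012); arXiv:1207.3670.
\bibitem{bubble} J. Maji, F. Seno, A. Trovato, and S. M. Bhattacharjee, J. Stat. Mech. (2017) 073203; arXiv:1703.09432.
\bibitem{dsi} B. Derrida, L. De Seze, and C. Itzykson, J. Stat. Phys. \textbf{33}, 559 (1983).
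\bibitem{dil} B. Derrida, C. Itzykson, and J. M. Luck, Commun. Math. Phys. \textbf{94}, 115 (1984).
\bibitem{cook} J. Cook and B. Derrida, J. Stat. Phys. \textbf{57}, 89 (1989).
\bibitem{monthus} C. Monthus and T. Garel, Phys. Rev. E \textbf{77}, 021132 (2008); arXiv:0710.0735.
\bibitem{seiringer} R. Seiringer, J. Spectr. Theory \textbf{2}, 321 (2012); arXiv:1204.0435.
\bibitem{bulgac} A. Bulgac, Phys. Rev. Lett. \textbf{89}, 050402 (2002).
\bibitem{zwerger} W. Zwerger, J. Stat. Mech. (2019) 103104; arXiv:1906.01273.
\bibitem{alon} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed. (Wiley, Hoboken, 2016), Chap. 3.
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{janson} S. Janson, Random Struct. Algorithms \textbf{13}, 467 (1998).
\end{thebibliography}

\end{document}
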